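\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\renewcommand{\k}{\mathfrak k}
\renewcommand{\l}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\renewcommand{\t}{\mathfrak t}
\renewcommand{\u}{\mathfrak u}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short proof of the multiplicity formula for the associated symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete series, admissible restriction, Blattner's formula}
\subjclass[2020]{Primary 22E46; Secondary 17B10}

\begin{abstract}
Let $\pi$ be a discrete series representation of $G$ whose restriction to a symmetric subgroup $H$ is admissible. A theorem of Vargas identifies the multiplicities in this restriction with the multiplicities in the restriction of a finite sum of discrete series of the associated subgroup $H_0$ to a maximal compact subgroup. We deduce the theorem from Blattner's formula by multiplying with a spin character. The proof needs no previous branching formula for $(G,H)$ and no classification.
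\end{abstract}
\maketitle

\section*{Introduction}

Some branching problems for noncompact subgroups can be traded for branching problems for compact ones. For discrete series and symmetric pairs, Gross and Wallach \cite{GW} did this by means of a dual real form of the group. {\O}rsted and Speh \cite{OS} proposed a different duality, based on the associated symmetric pair, and Vargas \cite{V} established it for all discrete series with admissible restriction. The purpose of this note is to give a short proof of his theorem. We first fix the notation.

Let $G$ be a connected noncompact semisimple matrix group, $\theta$ a Cartan involution and $K$ the corresponding maximal compact subgroup. We suppose that $G$ and $K$ have the same rank. Let $\sigma$ be an involution of $G$ commuting with $\theta$, and let $H$ and $H_0$ be the identity components of the fixed groups of $\sigma$ and $\sigma\theta$. Both have $L=H\cap K$ as a maximal compact subgroup. German letters stand for complexified Lie algebras, a subscript $\mathbb R$ indicates the real form, $B$ is the Killing form and $\g=\k+\p$ is the Cartan decomposition.

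Fix a maximal torus $U$ of $L$. Its centralizer $T$ in $K$ is a maximal torus of $K$. Hence a single generic vector of $i\u_{\mathbb R}$ defines positive systems $\Delta$ for $(\k,\t)$ and $\Delta_0$ for $(\l,\u)$, and $\sigma\Delta=\Delta$. With the inner product given by $B$, we view $\u^\star$ as the space of $\sigma$-fixed vectors in $\t^\star$. Restriction to $\u$ is then the orthogonal projection $q=\frac12(1+\sigma)$.

We write $\pi^M_\eta$ for the discrete series of a group $M$ with Harish-Chandra parameter $\eta$. Thus $\eta$ is regular, it is dominant for the compact positive roots, and $\eta+\rho_M$ lifts to the compact Cartan subgroup, $\rho_M$ being the half sum of the positive roots. For a compact connected group $C$ we only ask that $\eta$ be integral on the coroots. Then $\pi_\eta^C$ is the module for the Lie algebra with highest weight $\eta-\rho_C$, and $\chi_\eta^C$ is its character. The multiplicity of $\pi_\nu^C$ in $\pi_\eta^M$ is $m^{M,C}(\eta,\nu)$, and $\Spec$ denotes the set of parameters that occur in a restriction.

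Let $\lambda$ be a Harish-Chandra parameter for $G$, let $\Psi\supset\Delta$ be the positive system it defines, and let $\Psi_n$ be the set of noncompact roots in $\Psi$. The sum of the root spaces for $\pm\Psi_n$ is $\p^\pm$.

\smallskip\noindent
(0.1) Throughout, $\pi_\lambda^G$ is supposed to be $H$-admissible, that is, its restriction to $H$ is a Hilbert sum of irreducible representations with finite multiplicities. These are square integrable, since $L^2(G)$ is a multiple of $L^2(H)$ as a representation of $H$. So $U$ is a Cartan subgroup of $H$ and
\[
\pi_\lambda^G|_H=\sum_\mu m^H(\lambda,\mu)\,\pi_\mu^H .
\]

\noindent
(0.2) If $[\p^+,\p^+]\neq0$, let $\k_1$ be the ideal of $\k$ generated by $[\p^+,\p^+]$. Otherwise $\Psi$ is holomorphic, and we let $\k_1=\mathbb CZ_0$, where $Z_0$ is the central element of $\k$ acting by $\pm1$ on $\p^\pm$; for simple $G$ this line is the center of $\k$. These are the choices made in \cite[\S\S1, 5]{V}. Let $\k_2$ be the orthogonal ideal. We shall see that $\k_1\subset\l$, so that
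\[
\k=\k_1\oplus\k_2,\qquad \l=\k_1\oplus\l_2,\qquad \l_2=\l\cap\k_2 .
\]
The analytic subgroups are $K_1,K_2,L_2$. We put $\t_i=\t\cap\k_i$ and write $\lambda=(\lambda_1,\lambda_2)$ accordingly.

\begin{thm}[Vargas]
Suppose that $\pi_\lambda^G$ is $H$-admissible. For $\nu_2\in\Spec_{L_2}(\pi_{\lambda_2}^{K_2})$, the pair $(\lambda_1,\nu_2)$ is a Harish-Chandra parameter for $H_0$ or for a double cover of $H_0$. For every Harish-Chandra parameter $\mu$ of $H$,
\[
m^H(\lambda,\mu)=\sum_{\nu_2\in\Spec_{L_2}(\pi_{\lambda_2}^{K_2})}
m^{H_0,L}((\lambda_1,\nu_2),\mu)\;m^{K_2,L_2}(\lambda_2,\nu_2).
\]
Moreover, $\Spec_H(\pi_\lambda^G)$ is the union of the sets $\Spec_L(\pi^{H_0}_{(\lambda_1,\nu_2)})$.
\end{thm}

This is \cite[Theorem 1]{V}, with the sum indexed as in the proof given there. As $G$ need not be simple, the tensor products treated in \cite[\S5]{V} are included. The case predicted by {\O}rsted and Speh is the following consequence; compare \cite[Theorem 2]{V}.

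\begin{thm}
Suppose in addition that the lowest $K$-type of $\pi_\lambda^G$ is irreducible under $K_1$, and put $\nu=(\lambda_1,\rho_{L_2}+q(\lambda_2-\rho_{K_2}))$. Then $\Spec_H(\pi_\lambda^G)=\Spec_L(\pi_\nu^{H_0})$ and $m^H(\lambda,\mu)=m^{H_0,L}(\nu,\mu)$.
\end{thm}

Apart from Harish-Chandra's parametrization, we quote two classical facts on discrete series. Neither involves a symmetric subgroup.

\smallskip\noindent
(0.3) \emph{Blattner's formula.} For a compact connected group $C$ with Weyl group $W_C$, and for $\xi$ integral on the coroots, put
\[
I_C(e^\xi)=\frac{\sum_{w\in W_C}\epsilon(w)e^{w\xi}}{\sum_{w\in W_C}\epsilon(w)e^{w\rho_C}} .
\]
This equals $\epsilon(w)\chi^C_{w\xi}$ if $w\xi$ is dominant and regular, and it is $0$ if $\xi$ is singular. We apply $I_C$ term by term to formal series: the coefficient of $\chi_\nu^C$ in $I_C(\sum a_\xi e^\xi)$ is $\sum_w\epsilon(w)a_{w\nu}$. For a finite virtual character $D$ we have $D\,I_C(f)=I_C(Df)$. This is clear for a finite sum $f$, and each coefficient on either side involves only finitely many terms of $f$.

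If the weights $\beta$ of a space $\s$, counted with multiplicity, lie in an open half-space, let $\rho(\s)$ be their half sum and set
\[
P_\s=\prod_\beta\,(e^{\beta/2}+e^{3\beta/2}+\cdots)=e^{\rho(\s)}\sum_{j\ge0}\ch S^j(\s).
\]
Let $M$ be a connected reductive group with a compact Cartan subgroup, contained in a maximal compact subgroup $C$. Then the formal $C$-character of $\pi_\eta^M$ is
\[
\ch_C\pi_\eta^M=I_C(e^\eta P_\s),
\]
where $\s$ is the sum of the root spaces of the noncompact roots $\beta$ with $(\eta,\beta)>0$. See \cite{HS}, and \cite{DHV} or \cite[Chapters V and XI]{KV} for groups that need not be linear.

\smallskip\noindent
(0.4) \emph{The associated variety.} Let $X$ be the space of $K$-finite vectors of $\pi_\lambda^G$ and $X_0$ a nonzero finite dimensional $K$-stable subspace. Filter $X$ by the spaces $\mathcal U_j(\g)X_0$, and use $B$ to view $S(\g)$ as the polynomials on $\g$. Then the zero set of the annihilator of $\gr X$ in $S(\g)$ is $\Ad(K_{\mathbb C})\p^-$. See \cite{Y}.

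\smallskip
The proof in \cite{V} transforms the partition function formula of Duflo and Vargas \cite{DV} for $m^H(\lambda,\mu)$, with the help of a similar formula for $(K_2,L_2)$, Blattner's formula and an identity between multisets of weights. It also appeals to the admissibility criterion of \cite{DV}, to case by case verifications, and to the theorem that $\Spec_H(\pi_\lambda^G)$ lies in one Weyl chamber. {\O}rsted and Vargas \cite{OV} return to the result and construct an explicit isomorphism, whose surjectivity rests on the equality of multiplicities.

Our proof uses only Blattner's formula from this list. We restrict that formula from $K$ to $L$, where $P_{\p^+}$ splits into a factor for $H$ and a factor for $H_0$. Multiplying by the spin character of $\p\cap\h$ cancels the first factor and turns each $\pi_\mu^H$ into $\pm\pi_\mu^L$. What remains is Theorem 1. This is carried out in Section 3. Sections 1 and 2 give uniform proofs of the known facts that are needed to state the theorem, and (0.4) is used only in Section 1.

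The individual devices are not new. The effect of the spin character on a discrete series is classical \cite{Par,AS}. Paradan \cite[\S2.3]{P} applies it to admissible restrictions, and the argument in (1.1) below is also found there. Reducing induction for $K$ to induction for $K_1$ goes back to \cite{GW}. Associated varieties were brought to these questions by Kobayashi \cite{Ko}.

\section{The subgroup $K_1$}

For the content of the next lemma see \cite{DV} and \cite[Theorem 2.8]{KO}. We obtain it from the symbol of the Casimir operator of $\h$.

\begin{lem}
We have $\sigma\p^+=\p^+$, $\ \k_1\subset\l$ and $[\k_2,\p^+]\subset\p^+$.
\end{lem}

\begin{proof}
(1.1) If $\pi_\nu^L$ occurs in $\pi_\mu^H$, then (0.3) gives $(w\nu,\mu)\ge(\mu,\mu)$ for some $w\in W_L$, so $\|\mu\|\le\|\nu\|$. For fixed $\nu$ this leaves finitely many $\mu$. By (0.1), every $L$-type therefore has finite multiplicity in $\pi_\lambda^G$.

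\smallskip\noindent
(1.2) Let $\Omega$ be the Casimir element of $\h$ defined by $B$. It preserves the $L$-isotypic components of $X$, which are finite dimensional. So $p(\Omega)X_0=0$ for some monic polynomial $p$. Taking symbols, we see that a power of
\[
\omega(Y)=\tfrac14B(Y+\sigma Y,\,Y+\sigma Y)
\]
annihilates the generating subspace $X_0$ of $\gr X$, and hence all of $\gr X$. By (0.4), $\omega$ vanishes on $V=\Ad(k)\p^-$ for every $k\in K$.

The space $V$ is its own orthogonal in $\p$. Hence $B(Y,\sigma Y)=2\omega(Y)=0$ on $V$. Polarization gives $B(V,\sigma V)=0$, that is, $\sigma V=V$. By complex conjugation, every $K$-conjugate of $\p^+$ is $\sigma$-stable too. In particular $\sigma\p^+=\p^+$.

\smallskip\noindent
(1.3) Let $V$ be a $K$-conjugate of $\p^+$. Since $B(Z,[Y,Y'])=B([Z,Y],Y')$, an element $Z\in\k$ normalizes $V$ if and only if it is orthogonal to $[V,V]$. This proves $[\k_2,\p^+]\subset\p^+$.

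Now let $Z\in\k_{\mathbb R}$ satisfy $\sigma Z=-Z$. By (1.2), for real $t$,
\[
\Ad(\exp tZ)V=\sigma\bigl(\Ad(\exp tZ)V\bigr)=\Ad(\exp(-tZ))V .
\]
So $Z$ normalizes $V$ and is orthogonal to $[V,V]$. If $\Psi$ is not holomorphic, the spaces $[V,V]$ span $\k_1$. Thus $\k_1$ is orthogonal to the $(-1)$-eigenspace of $\sigma$ in $\k$, which means $\k_1\subset\l$. If $\Psi$ is holomorphic, $\sigma\p^\pm=\p^\pm$ gives $\sigma Z_0=Z_0$, and again $\k_1\subset\l$.
\end{proof}

\section{Roots and parameters for $H_0$}

By Lemma 1, both $\sigma$ and $W_{K_2}$ permute $\Psi_n$. Hence $\sigma\Psi=\Psi$, and the regular element $\rho_G$ lies in $\u^\star$. It follows that $\u$ is a Cartan subalgebra of $\h$ and of $\h_0$, and that $\rho_G$ defines positive systems $\Psi_H$ and $\Psi_{H_0}$ containing $\Delta_0$. Their noncompact roots are the weights of the two summands in
\begin{equation}\tag{2.1}
\p^+=\p_\h^+\oplus\p_0^+,\qquad \p_\h^+=\p^+\cap\h,\quad \p_0^+=\p^+\cap\h_0 .
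\end{equation}
The following is the first assertion of Theorem 1; compare \cite[(1.5)]{V}.

\begin{lem}
If $\nu_2\in\Spec_{L_2}(\pi_{\lambda_2}^{K_2})$, then $\nu=(\lambda_1,\nu_2)$ is a $\Psi_{H_0}$-dominant Harish-Chandra parameter for a cover of $H_0$ of degree at most two. The cover does not depend on $\nu_2$.
\end{lem}

\begin{proof}
Clearly $\nu$ is dominant and regular for $\Delta_0$. A noncompact root of $\Psi_{H_0}$ has the form $\gamma=\frac12(\beta+\sigma\beta)$ with $\beta\in\Psi_n$. Write $\nu_2=q(\xi)+\rho_{L_2}$, where $\xi$ is a weight of $\pi_{\lambda_2}^{K_2}$. Let $\Delta_2$ be the set of positive roots of $\k_2$, and choose $w\in W_{K_2}$ so that $w\gamma$ is antidominant for $\Delta_2$. Then
\[
(\xi,\gamma)=(w\xi,w\gamma)\ge(\lambda_2-\rho_{K_2},w\gamma),\qquad
(\rho_{L_2},\gamma)\ge-\tfrac12\sum_{\alpha\in\Delta_2}|(\alpha,\gamma)|=(\rho_{K_2},w\gamma).
\]
The second inequality holds because the positive roots of $\l_2$ are restrictions of distinct elements of $\Delta_2$. Adding these to $(\lambda_1,\gamma)=(\lambda_1,w\gamma)$ gives $(\nu,\gamma)\ge(\lambda,w\gamma)$. This is positive, since $w\beta$ and $w\sigma\beta$ belong to $\Psi_n$.

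By (2.1), $\nu+\rho_{H_0}+\rho(\p_\h^+)$ differs from $q(\lambda+\rho_G)$ by an integral combination of restrictions of roots, so it lifts to $U$. Also $\rho(\p_\h^+)$ is a weight of the spin module of $\p\cap\h$, on which a connected cover of $L$ of degree at most two acts. This cover extends to $H_0$, because $H_0$ retracts onto $L$ by deformation, and $\nu+\rho_{H_0}$ lifts to its maximal torus.
\end{proof}

\section{Proof of Theorems 1 and 2}

Below, $\nu=(\lambda_1,\nu_2)$ runs over the finitely many parameters of Lemma 2, and $c_\nu=m^{K_2,L_2}(\lambda_2,\nu_2)$. We first show that
\begin{equation}\tag{3.1}
\ch_L\pi_\lambda^G=\sum_\nu c_\nu\,I_L\bigl(e^\nu P_{\p_\h^+}P_{\p_0^+}\bigr).
\end{equation}
By Lemma 1, $F_j=e^{\rho(\p^+)}\ch S^j(\p^+)$ is the character of a module for $\t_1+\k_2$, namely $S^j(\p^+)$ twisted by half the trace on $\p^+$. So $F_j$ is $W_{K_2}$-invariant and $F_j|_\u$ is $W_{L_2}$-invariant. Moreover $I_K=I_{K_1}I_{K_2}$ and $I_L=I_{K_1}I_{L_2}$, and $I_{K_1}$ commutes with restriction to $\u$ because $\t_1\subset\u$. Therefore, on $\u$,
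\[
I_K(e^\lambda F_j)=I_{K_1}\bigl(e^{\lambda_1}\chi_{\lambda_2}^{K_2}F_j\bigr)
=\sum_\nu c_\nu\,I_{K_1}\bigl(e^{\lambda_1}\chi_{\nu_2}^{L_2}F_j\bigr)
=\sum_\nu c_\nu\,I_L(e^\nu F_j).
\]
In view of (0.3) and (2.1), the sum of these identities over $j$ is (3.1).

To justify restricting the sum term by term, let $x=\rho_{K_1}+\rho(\p^+)\in\u^\star$. This is the average of the $W_{K_2}$-orbit of $\rho_G$. So $x$ is orthogonal to the roots of $\k_2$, it is $\Delta$-dominant, and $a=\min_{\beta\in\Psi_n}(\beta,x)>0$. Suppose that $\chi_\eta^K$ appears in $I_K(e^\lambda F_j)$ and that $\pi_\mu^L$ occurs in $\pi_\eta^K$. Then $\mu-q(\eta)$ is a linear combination of restrictions of roots of $\k_2$, and $\eta$ is the dominant conjugate of an exponent $\xi$ of $e^\lambda F_j$. Hence
\[
(\mu,x)=(\eta,x)\ge(\xi,x)\ge(\lambda,x)+ja .
\]
Thus only finitely many pairs $(j,\eta)$ contribute to a given $\mu$, and (3.1) is proved.

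\smallskip
Now let $D=\prod_\beta(e^{-\beta/2}-e^{\beta/2})$, the product being over the weights of $\p_\h^+$. This is the difference of the two half-spin characters of $\p\cap\h$, so it is a finite virtual character of $\l$. We have $DP_{\p_\h^+}=1$. Replacing some roots by their negatives only changes the sign of $D$, so $DP_\s=\pm1$ for the space $\s$ attached to any Harish-Chandra parameter $\mu$ of $H$. By (0.3),
\[
D\,\ch_L\pi_\mu^H=I_L(e^\mu DP_\s)=\pm\chi_\mu^L .
\]
By (1.1), each $L$-type appears in only finitely many terms of $\ch_L\pi_\lambda^G=\sum_\mu m^H(\lambda,\mu)\ch_L\pi_\mu^H$. We may therefore multiply (3.1) by $D$ term by term, and we get
\begin{equation}\tag{3.2}
\sum_\mu\pm\,m^H(\lambda,\mu)\,\chi_\mu^L
=\sum_\nu c_\nu\,I_L\bigl(e^\nu P_{\p_0^+}\bigr)
=\sum_\nu c_\nu\,\ch_L\pi_\nu^{H_0}.
\end{equation}
The last equality is (0.3) for the cover of $H_0$, which applies by Lemma 2. Distinct parameters $\mu$ give distinct characters $\chi_\mu^L$, and all coefficients on the right are nonnegative. So every nonzero term on the left carries the plus sign. Comparing coefficients in (3.2) proves Theorem 1. \qed

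\smallskip
Finally, the lowest $K$-type of $\pi_\lambda^G$ is $\pi^K_{\lambda+\rho(\p^+)}$, and its $\k_2$-factor is $\pi_{\lambda_2}^{K_2}$ twisted by a character. If it is irreducible under $K_1$, then $\pi_{\lambda_2}^{K_2}$ is one dimensional, of weight $\lambda_2-\rho_{K_2}$. The sum over $\nu$ in (3.2) then has a single term, with $\nu_2=\rho_{L_2}+q(\lambda_2-\rho_{K_2})$ and $c_\nu=1$. This proves Theorem 2. \qed

\end{document}
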